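\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MP}{{\rm M\!P}}
\newcommand{\SP}{\#\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

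\title[A Dichotomy for Restriction, Kronecker, and Plethysm]
{A Complexity Dichotomy for the Restriction, Kronecker, and Plethysm Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract} An irreducible module of the multiset partition algebra decomposes under the general linear group with multiplicities known as restriction coefficients. Like Kronecker and plethysm coefficients, these numbers have mostly been studied for one family of shapes at a time. We treat all families closed under containment of Young diagrams at once. For each of the three kinds of coefficient, we show that the problem is either solvable in polynomial time or $\SP$-hard, and we determine which. For plethysm we assume that the family of outer shapes is also closed under conjugation. For the restriction problem, the polynomial-time algorithm accepts a highest weight written in binary, and every hard case contains the entire Kronecker problem.

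\section{Introduction}

Let $\PP^r(V_{n,k})$ be the space of forms of degree $r$ in the entries of an $n\times k$ matrix. The symmetric group $\SG_n$ acts by permuting rows, and for $n\geq 2r$ its centralizer is the multiset partition algebra $\MP_{r,k}(n)$ of Orellana and Zabrocki \cite{OZ}. Wilson \cite{Wilson} gave this algebra a diagram-like basis and realized its irreducible modules on multiset partition tableaux.

These modules are of interest largely because $GL_k$ acts on them. In the module labeled by $\mu\vdash n$, the irreducible $GL_k$-module of highest weight $\lambda\vdash r$ occurs with multiplicity
\[
b(\lambda,\mu)=\text{the multiplicity of the Specht module $S^\mu$ in }\Sch_\lambda(\C^n),
\]
where $\Sch_\lambda$ is the Schur functor. The \defn{restriction problem} asks for a positive combinatorial rule for these numbers. The \defn{Kronecker problem} and the \defn{plethysm problem} \cite[Problems 9 and 10]{Stanley} ask the same for
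\[
g(\lambda,\mu,\nu)=\ip{s_\lambda*s_\mu,s_\nu}
\qquad\text{and}\qquad
a(\lambda,\mu,\nu)=\ip{s_\lambda,s_\mu[s_\nu]}.
\]
As is now customary \cite{Pak}, we take a positive rule to mean membership in $\SP$.

Much of the progress on these problems has come from limiting the shapes. There are positive rules for $g$ when one shape is a hook \cite{Blasiak} or has two rows \cite{LP}, for $a$ when $|\mu|=2$ \cite{CL}, and for $b$ when $\lambda$ has at most three columns \cite{Lee}. The positivity of $b(\lambda,(n))$ for hooks, two-row shapes, and two-column shapes is studied in \cite{NPPS}. Some milestones on the computational side are the following.

\begin{center}
\small
\begin{tabular}{lp{10.3cm}}
2012 & $g$ is computable in polynomial time when all three shapes have boundedly many rows \cite{CDW}.\\
2017 & Positivity of $g$ is $\NP$-hard for unary input \cite{IMW}.\\
2020 & Positivity of $a$ is $\NP$-hard for the inner shape $(3)$ \cite{FI}.\\
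2025 & $g$ is computable in polynomial time when one shape is close to a row or a column \cite{Panova}.\\
2026 & $a$ lies in $\#\mathsf{BQP}$ \cite{CHPPW}, and $g$ with one two-row shape is $\SP$-complete for unary input \cite{LP}.
\end{tabular}
\end{center}

Hooks, shapes with few rows or columns, and shapes of bounded size all form families that are closed under deleting corner boxes.

\begin{defi}
A nonempty set $\FF$ of partitions is \defn{hereditary} if $\lambda\in\FF$ and $\mu\subseteq\lambda$ imply $\mu\in\FF$. It is \defn{proper} if it omits some partition. It is \defn{thin} if $|\lambda|-\max(\lambda_1,\lambda'_1)$ is bounded on $\FF$.
\end{defi}

Our aim is to classify the three problems when each argument ranges over its own hereditary class. Partitions are written in unary unless we say otherwise.

\begin{theorem}\label{thm:res}
Let $\LL$ and $\MM$ be hereditary, and consider $b(\lambda,\mu)$ for $\lambda\in\LL$ and $\mu\in\MM$.
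\begin{enumerate}[label=(\alph*)]
\item If $\LL$ is proper or $\MM$ is finite, then $b(\lambda,\mu)$ is computable in polynomial time, even when the parts of $\lambda$ are written in binary.
\item Otherwise, from any $\alpha,\beta,\gamma\vdash N$ one can construct in polynomial time $\lambda\in\LL$ and $\mu\in\MM$ with $b(\lambda,\mu)=g(\alpha,\beta,\gamma)$. Computing $b$ on these classes is then $\SP$-hard, and deciding its positivity is $\NP$-hard. If $\MM$ contains all one-row shapes, one can take $\mu=(n)$ with $n\geq2|\lambda|$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:kron}
Let $\LL,\MM,\NN$ be hereditary. If one of them is thin or two of them are proper, then $g$ is computable in polynomial time on $\LL\times\MM\times\NN$. Otherwise it is $\SP$-hard there.
\end{theorem}

\begin{theorem}\label{thm:pleth}
Let $\LL,\MM,\NN$ be hereditary, with $\MM$ closed under conjugation. Then $a$ is computable in polynomial time on $\LL\times\MM\times\NN$ in each of the following cases:
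\begin{enumerate}[label=(\roman*)]
\item $\LL$ is proper;
\item one of $\MM$ and $\NN$ contains no partition of $2$;
\item $\MM$ is finite and $\NN$ is proper;
\item $\MM$ is thin and $\NN$ contains no partition of $3$.
\end{enumerate}
Otherwise it is $\SP$-hard there.
\end{theorem}

These theorems do not solve any of the three problems. A nonnegative function computable in polynomial time lies in $\SP$, but our algorithms use subtraction and do not produce tableau rules. What Theorem~\ref{thm:res} does settle is how far the restriction problem can be taken through hereditary families of shapes without solving the Kronecker problem. The hook and two-row cases of $g$ are hard to compute, yet they have positive rules of their own. By contrast, a positive rule for any hard hereditary case of $b$ would give one for all Kronecker coefficients. This applies even to the $\MP_{r,k}(n)$-modules labeled by the trivial representation.

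Several individual cases are known, as the table shows. In particular, the thin case of Theorem~\ref{thm:kron} is due to Panova \cite{Panova}, and its two-row hardness is due to Lauda and Panova \cite{LP}. We include their short proofs because the same identities give the other cases. Lemma~\ref{lem:extract} is a standard generating-function form of Giambelli's formula, and Proposition~\ref{prop:kronhard} uses Dvir's argument \cite{Dvir}. The construction in Section~\ref{sec:levels} is a block version of the minimal-weight arguments of \cite{IMW,FI}, whose idea goes back to Manivel \cite{Manivel}. To our knowledge, the classifications themselves are new.

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:durfee} gives the algorithms for shapes with a bounded Durfee square. Section~\ref{sec:long} treats shapes with a long row or column, which give both the remaining algorithms and the first hard cases. Section~\ref{sec:levels} constructs the remaining hard cases, and Section~\ref{sec:proofs} proves the three theorems.

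\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Partitions and Hereditary Classes}

We write $\lambda'$ for the conjugate of $\lambda$ and $\ell(\lambda)$ for its number of parts. The \defn{Durfee size} $d(\lambda)$ is the largest $d$ with $(d^d)\subseteq\lambda$. The \defn{Frobenius coordinates} of $\lambda$ are $(u_1,\dots,u_d\mid v_1,\dots,v_d)$, where $u_i=\lambda_i-i$ and $v_i=\lambda'_i-i$. A two-row or two-column shape has at most two rows or columns.

\begin{lemma}\label{lem:classes}
Let $\FF$ be hereditary.
\begin{enumerate}[label=(\alph*)]
\item $\FF$ is proper if and only if the Durfee size is bounded on $\FF$.
\item If $\FF$ is infinite, it contains all one-row shapes or all one-column shapes.
\item If $\FF$ is not thin, it contains all hooks, all two-row shapes, or all two-column shapes.
\end{enumerate}
\end{lemma}

\begin{proof}
Every partition lies in a square, which gives (a). If $\FF$ omits a row and a column, then its members lie in a fixed rectangle, which gives (b).

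If the conclusion of (c) fails, then for some $c$ the class omits $(c,1^{c-1})$, $(c,c)$, and $(2^c)$. Every $\lambda\in\FF$ then has $\lambda_2<c$, $\lambda'_2<c$, and $\min(\lambda_1,\lambda'_1)<c$. If $\lambda'_1<c$, then $|\lambda|-\lambda_1<c^2$. If $\lambda_1<c$, then $|\lambda|-\lambda'_1<c^2$. Hence $\FF$ is thin.
\end{proof}

\subsection{Symmetric Functions}

Our reference is \cite[Chapter I]{Macdonald}. We use plethystic brackets and put $H=1+h_1+h_2+\cdots$. If $W$ is a power series in $z_1,\dots,z_q$ with integer coefficients, then $f\mapsto f[W]$ is the ring homomorphism with $p_j[W]=W(z_1^j,\dots,z_q^j)$. The Cauchy identity and the Kronecker coproduct read
\begin{align}
\ip{f[Z],H[ZW]}_Z&=f[W],\label{eq:cauchy}\\
s_\nu[WW']&=\sum_{\lambda,\mu}g(\lambda,\mu,\nu)\,s_\lambda[W]\,s_\mu[W'].\label{eq:coprod}
\end{align}
Expanding the Jacobi--Trudi determinant along its first row gives, for $k\geq\gamma_1$,
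\begin{equation}\label{eq:JT}
s_{(k,\gamma)}=\sum_{i\geq0}(-1)^ih_{k+i}\,s_{\gamma/(1^i)},
\qquad
s_{(k,\gamma)'}=\sum_{i\geq0}(-1)^ie_{k+i}\,s_{\gamma'/(i)}.
\end{equation}
Frobenius reciprocity for $\SG_k\times\SG_{n-k}\subseteq\SG_n$ gives
\begin{equation}\label{eq:frob}
\ip{s_\lambda*s_\mu,h_kf}=\sum_{\tau\vdash k}\ip{s_{\lambda/\tau}*s_{\mu/\tau},f}.
\end{equation}

Let $\EE$ be the set of partitions whose Frobenius coordinates satisfy $u_i=v_i+1$ for all $i$. Littlewood's formulas for inner degree two are
\begin{equation}\label{eq:two}
h_k[h_2]=\sum_{\substack{\tau\vdash2k\\ \text{all parts even}}}s_\tau,
\qquad
e_k[h_2]=\sum_{\substack{\tau\vdash2k\\ \tau\in\EE}}s_\tau.
\end{equation}
Applying the involution $\omega$ shows that
\begin{equation}\label{eq:omega}
a(\lambda,\mu,(1,1))=a(\lambda',\mu,(2)).
\end{equation}
Finally, write $c^\rho_{\alpha\beta}$ for a Littlewood--Richardson coefficient. If $\lambda$ has empty $2$-core and $2$-quotient $(\alpha,\beta)$, then another formula of Littlewood (see \cite{CL}) gives
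\begin{equation}\label{eq:ptwo}
a(\lambda,(2),\rho)-a(\lambda,(1,1),\rho)=\ip{s_\lambda,p_2[s_\rho]}=\pm c^\rho_{\alpha\beta}.
\end{equation}

\subsection{Multiset Partition Algebra}

As a module for $\SG_n\times GL_k$, the sum of the spaces $\PP^r(V_{n,k})$ is $\Sym(\C^n\otimes\C^k)=(\Sym\C^k)^{\otimes n}$. Howe duality and Schur--Weyl duality decompose it in two ways:
\[
\bigoplus_\lambda\Sch_\lambda(\C^n)\otimes\Sch_\lambda(\C^k)
\;\cong\;
\bigoplus_{\mu\vdash n}S^\mu\otimes\Sch_\mu(\Sym\C^k).
\]
For $n\geq 2r$, the degree $r$ part of $\Sch_\mu(\Sym\C^k)$, if nonzero, is the irreducible $\MP_{r,k}(n)$-module labeled by $\mu$. Comparing the two sides gives the description of $b$ in the introduction, along with the classical formula
\begin{equation}\label{eq:res}
b(\lambda,\mu)=\ip{s_\lambda,s_\mu[H]}.
\end{equation}
Note that $b(\lambda,\mu)=0$ when $\ell(\lambda)>|\mu|$.

\subsection{Hard Problems}

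Throughout, $\SP$-hardness refers to polynomial-time Turing reductions. We quote four results.

\begin{theorem}\label{thm:quoted}
The following hold with all integers written in unary.
\begin{enumerate}[label=(\alph*)]
\item Computing the Kostka number $\ip{s_\kappa,h_{m_1}\cdots h_{m_q}}$ is $\SP$-hard, and so is computing $c^\rho_{\alpha\beta}$ \cite[Appendix C]{LM}.
\item Counting the perfect matchings of a bipartite graph is $\SP$-hard \cite{Valiant}.
\item Deciding whether $g(\alpha,\beta,\gamma)>0$ is $\NP$-hard \cite{IMW}.
\item Given $3N$ distinct positive integers with sum $NT$, deciding whether they can be split into $N$ triples of sum $T$ is $\NP$-hard \cite{HWW}.
\end{enumerate}
\end{theorem}

The unary hardness of Littlewood--Richardson coefficients was obtained independently by Panova; see the account in \cite[Section 1.1]{HY}.

\section{Shapes with a Bounded Durfee Square}\label{sec:durfee}

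In this section we show that the coefficient of $s_\lambda$ in a symmetric function can be read from a specialization to $2d(\lambda)$ variables. Write $X=x_1+\dots+x_d$ and $Y=y_1+\dots+y_d$. For a monomial $z$, write $[z]F$ for its coefficient in $F$.

\begin{lemma}\label{lem:extract}
Let $\lambda=(u_1,\dots,u_d\mid v_1,\dots,v_d)$. For every symmetric function $f$,
\[
\ip{f,s_\lambda}=(-1)^{v_1+\dots+v_d}\sum_{\sigma\in\SG_d}\sgn(\sigma)
\sum_{t_1,\dots,t_d}
\Big[\prod_{i=1}^dx_i^{u_i+t_i+1}y_{\sigma(i)}^{v_{\sigma(i)}-t_i}\Big]f[X-Y],
\]
where $0\leq t_i\leq v_{\sigma(i)}$. The sum has at most $d!\,\ell(\lambda)^d$ terms.
\end{lemma}

\begin{proof}
Expand $1/(x-y)$ as $\sum_{t\geq0}y^tx^{-t-1}$. Pieri's rule gives
\[
\frac{H[Z(x-y)]}{x-y}=\frac1{x-y}+\sum_{u,v\geq0}s_{(u\mid v)}[Z]\,x^u(-y)^v.
\]
Since $H[Z(x_i-y_j)]=H[Zx_i]\,H[-Zy_j]$, scaling rows and columns shows that
\[
H[Z(X-Y)]\det\Big(\frac1{x_i-y_j}\Big)=\det\Big(\frac{H[Z(x_i-y_j)]}{x_i-y_j}\Big).
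\]
Take the coefficient of $\prod_ix_i^{u_i}y_i^{v_i}$. Each term of the determinant on the right is a product of series in disjoint pairs of variables. The summands $1/(x_i-y_j)$ contribute nothing, because $u_i\geq0$. The coefficient is therefore
\[
(-1)^{v_1+\dots+v_d}\det\big(s_{(u_i\mid v_j)}[Z]\big)=(-1)^{v_1+\dots+v_d}s_\lambda[Z],
\]
by Giambelli's formula. Now pair with $f[Z]$, use \eqref{eq:cauchy}, and expand the determinant on the left. The bound on the number of terms holds because $v_j<\ell(\lambda)$.
\end{proof}

\begin{exam}
For $\lambda=(1,1)=(0\mid1)$, the lemma reads
\[
\ip{f,s_{(1,1)}}=-[xy]f[x-y]-[x^2]f[x-y].
\]
This gives $1$ for $e_2[x-y]=y^2-xy$ and $0$ for $h_2[x-y]=x^2-xy$.
\end{exam}

Next we compute the specializations. Let $\|W\|$ be the sum of the absolute values of the coefficients of a polynomial $W$.

\begin{lemma}\label{lem:eval}
Given $W\in\Z[z_1,\dots,z_q]$ of degree at most $D$, with $D\geq1$, and a partition $\mu$, the terms of $s_\mu[W]$ of degree at most $D$ can be computed in time polynomial in $(D+1)^q$, $|\mu|$, and $\log(2+\|W\|)$.
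\end{lemma}

\begin{proof}
Work modulo the monomials of degree greater than $D$. Newton's identity $jh_j=\sum_{i=1}^jp_ih_{j-i}$ computes $h_j[W]$ for $j\leq|\mu|$. It also shows by induction that $\|h_j[W]\|\leq(1+\|W\|)^j$. Then evaluate the Jacobi--Trudi determinant with Berkowitz's division-free algorithm \cite{Berkowitz}. Its intermediate values are entries of products of polynomially many matrices of polynomial size, so their coefficients have polynomial bit length.
\end{proof}

If $W$ is a power series, the terms of $s_\mu[W]$ of degree at most $D$ depend only on those of $W$. The lemma therefore applies after truncation.

\begin{prop}\label{prop:durfee}
Fix $d$. The following are computable in polynomial time, with no condition on the remaining shapes:
\begin{enumerate}[label=(\alph*)]
\item $a(\lambda,\mu,\nu)$ when $d(\lambda)\leq d$;
\item $g(\lambda,\mu,\nu)$ when $d(\lambda),d(\mu)\leq d$;
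\item $b(\lambda,\mu)$ when $d(\lambda)\leq d$, even if the parts of $\lambda$ are written in binary.
\end{enumerate}
\end{prop}

\begin{proof}
In each part, use alphabets whose sizes are the actual Durfee sizes. For (a), two applications of Lemma~\ref{lem:eval} compute $s_\mu[s_\nu[X-Y]]$, and Lemma~\ref{lem:extract} finishes the computation. For (b), compute $s_\nu[(X-Y)(X'-Y')]$. By \eqref{eq:coprod}, applying Lemma~\ref{lem:extract} once in $X,Y$ and once in $X',Y'$ gives $g(\lambda,\mu,\nu)$.

For (c), put $n=|\mu|$. We may assume that $1\leq\ell(\lambda)\leq n$ and $d=d(\lambda)$. By \eqref{eq:res} and Lemma~\ref{lem:extract}, it suffices to compute at most $d!\,n^d$ coefficients of
\[
F=s_\mu[W],\qquad W=H[X-Y]=\prod_{i=1}^d\frac{1-y_i}{1-x_i}.
\]
The exponents of the $x_i$ in the required monomials may be exponentially large.

Let $\Delta(x)=\prod_{j=1}^n(1-x^j)$. If $\rho\vdash n$, then at most $\lfloor n/e\rfloor$ parts of $\rho$ are divisible by a given $e$. Comparing cyclotomic factors shows that $\Delta(x)/\prod_j(1-x^{\rho_j})$ is a polynomial, and its degree is $\binom n2$. Expanding $s_\mu$ in power sums now shows that
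\[
P=F\cdot\Delta(x_1)\cdots\Delta(x_d)
\]
is a polynomial of total degree at most $d\binom{n+1}2$. Lemma~\ref{lem:eval} therefore computes $P$ in time $n^{O(d)}$.

Write $1/\Delta(x)=\sum_m\pi_mx^m$. Each coefficient of $F$ is a sum, over the monomials of $P$, of a coefficient of $P$ times $d$ of the numbers $\pi_m$. It remains to compute $\pi_m$ for $m$ written in binary.

The sequence $(\pi_m)$ satisfies the linear recurrence of order $L=\binom{n+1}2$ defined by $\Delta$, so we can use repeated squaring of its companion matrix. An entry of the $j$th power of this matrix is a coefficient, in degree less than $j+L$, of a series $Q(x)/\Delta(x)$ whose first $L$ coefficients form a unit vector. Such a numerator has $\|Q\|\leq\|\Delta\|\leq2^n$. Since $0\leq\pi_m\leq(m+1)^n$, the entry has absolute value at most $2^n(j+L)^n$. Hence $\pi_m$ is computable in time polynomial in $n$ and $\log(m+2)$.
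\end{proof}

\section{Shapes with a Long Row or Column}\label{sec:long}

We use the expansions \eqref{eq:JT} in two ways. When $\gamma$ is small, they give algorithms. When only the term $i=0$ survives, they give reductions.

\subsection{Thin Classes}

\begin{prop}\label{prop:thin}
Let $\FF$ be thin. The following are computable in polynomial time:
\begin{enumerate}[label=(\alph*)]
\item $g(\lambda,\mu,\nu)$ when $\nu\in\FF$;
\item $a(\lambda,\mu,\nu)$ when $\mu\in\FF$ and $|\nu|=2$.
\end{enumerate}
\end{prop}

\begin{proof}
There is a constant $c$ such that every nonempty member of $\FF$ is $(k,\gamma)$ or $(k,\gamma)'$ with $|\gamma|\leq c$.

For (a), the symmetry $g(\lambda,\mu,\nu)=g(\lambda,\mu',\nu')$ lets us assume that $\nu=(k,\gamma)$. By \eqref{eq:JT} and \eqref{eq:frob},
\begin{equation}\label{eq:longrow}
g(\lambda,\mu,(k,\gamma))=\sum_{i\geq0}(-1)^i
\sum_{\substack{\tau\vdash k+i\\ \tau\subseteq\lambda\cap\mu}}
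\ip{s_{\lambda/\tau}*s_{\mu/\tau},s_{\gamma/(1^i)}}.
\end{equation}
Each $\tau$ is obtained by removing at most $c$ boxes from $\lambda$, so there are polynomially many terms. Each term involves only symmetric functions of degree at most $c$.

For (b), we may assume that $\nu=(2)$ by \eqref{eq:omega}. By \eqref{eq:JT}, the function $s_\mu[h_2]$ is a signed sum of at most $c+1$ products $FG$. Here $F$ is one of the functions in \eqref{eq:two} and $G$ has degree at most $2c$. In
\[
\ip{s_\lambda,FG}=\sum_\tau\ip{s_\tau,F}\,\ip{s_{\lambda/\tau},G},
\]
only those $\tau\subseteq\lambda$ with $|\lambda/\tau|\leq2c$ contribute. The first factor is given by \eqref{eq:two}, and the second has bounded degree.
\end{proof}

\subsection{Hard Kronecker Coefficients}

\begin{prop}\label{prop:kronhard}
Computing $g(\lambda,\mu,\nu)$ for arbitrary $\lambda,\mu$ is $\SP$-hard when $\nu$ ranges over any one of the following: the hooks, the two-row shapes, or the two-column shapes.
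\end{prop}

\begin{proof}
Let $|\rho|=|\alpha|+|\beta|=t\geq1$. Pad these partitions with zeros and put
\begin{align*}
\lambda&=(2t+\rho_1,\dots,2t+\rho_t,\ t^t),\\
\mu&=((2t)^t,\ t+\alpha_1,\dots,t+\alpha_t,\ \beta_1,\dots,\beta_t).
\end{align*}
Their intersection is $R=((2t)^t,t^t)$, of size $k=3t^2$. Moreover, $s_{\lambda/R}=s_\rho$ and $s_{\mu/R}=s_\alpha s_\beta$. For $\gamma\vdash t$, the only term in \eqref{eq:longrow} has $i=0$ and $\tau=R$, so
\[
g(\lambda,\mu,(k,\gamma))=\ip{s_\rho*(s_\alpha s_\beta),s_\gamma}.
\]
This is $c^\rho_{\alpha\beta}$ for $\gamma=(t)$ and $c^{\rho'}_{\alpha\beta}$ for $\gamma=(1^t)$. Theorem~\ref{thm:quoted}(a) gives the result for two-row shapes and for hooks. Conjugating $\mu$ and $\nu$ gives it for two-column shapes.
\end{proof}

\subsection{Hard Plethysms of Inner Degree Two}

For partitions $\eta\subseteq\xi$, put $c=\max(1,\xi_1,\xi'_1)$ and define
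\begin{align*}
O(\xi,\eta)&=(c+1+\xi_1,\dots,c+1+\xi_c,\ \eta'_1,\dots,\eta'_c),\\
I(\xi,\eta)&=(c+1+\eta_1,\dots,c+1+\eta_c,\ \eta'_1,\dots,\eta'_c).
\end{align*}
The skew shape $O(\xi,\eta)/I(\xi,\eta)$ is a translate of $\xi/\eta$.

\begin{lemma}\label{lem:column}
Let $2k=|I(\xi,\eta)|$. For every symmetric function $f$ and every $i\geq0$,
\[
\ip{s_{O(\xi,\eta)},\,e_{k+i}[h_2]\,f}=\delta_{i,0}\,\ip{s_{\xi/\eta},f}.
\]
Consequently, if $|\xi/\eta|=2|\gamma|$, then
\begin{equation}\label{eq:longcolumn}
a\big(O(\xi,\eta),(k,\gamma)',(2)\big)=\ip{s_\xi,\,s_{\gamma'}[h_2]\,s_\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Both shapes have Durfee size $c$ and leg lengths $v_j=c+\eta_j-j$. The arm lengths of $I(\xi,\eta)$ are $v_j+1$, so this shape lies in $\EE$.

Suppose that $\tau\in\EE$ and $\tau\subseteq O(\xi,\eta)$. Then $d(\tau)\leq c$ and the $j$th leg of $\tau$ has length at most $v_j$. Its $j$th arm therefore has length at most $v_j+1$, so $\tau\subseteq I(\xi,\eta)$. The first identity now follows from \eqref{eq:two}.

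Since $2k\geq c^2\geq2|\gamma|$, the sequence $(k,\gamma)$ is a partition. The second identity follows from the first and \eqref{eq:JT}.
\end{proof}

\begin{prop}\label{prop:twohard}
Fix $\nu\vdash2$. Computing $a(\lambda,\mu,\nu)$ for arbitrary $\lambda$ is $\SP$-hard when $\mu$ ranges over the two-column shapes, and also when $\mu$ ranges over the hooks.
\end{prop}

\begin{proof}
By \eqref{eq:omega}, we may take $\nu=(2)$.

For two-column shapes, let $\alpha,\beta\subseteq\rho$ with $|\rho|=|\alpha|+|\beta|$. Take $\xi=O(\rho,\alpha)$, $\eta=\beta$, and $\gamma=(t)$, where $2t=|I(\rho,\alpha)|$. Then $(k,\gamma)'$ has two columns. By the first identity of Lemma~\ref{lem:column}, the right side of \eqref{eq:longcolumn} is
\[
\ip{s_{O(\rho,\alpha)},e_t[h_2]\,s_\beta}=c^\rho_{\alpha\beta}.
\]

For hooks, let $\kappa\vdash m_1+\dots+m_q$. Let $\xi$ have $m_j$ rows of length $2j-1$ for each $j$. Delete the last box of every row of $\xi$ to get $\tau$, and write $|\tau|=2t$. Then $\tau$ contains every subpartition of $\xi$ with even parts, and $s_{\xi/\tau}=e_{m_1}\cdots e_{m_q}$. By \eqref{eq:two},
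\[
\ip{s_\xi,h_t[h_2]\,s_{\kappa'}}=\ip{e_{m_1}\cdots e_{m_q},s_{\kappa'}}=\ip{h_{m_1}\cdots h_{m_q},s_\kappa}.
\]
If $\kappa'\not\subseteq\xi$, this number is zero. Otherwise it is the right side of \eqref{eq:longcolumn} for $\eta=\kappa'$ and $\gamma=(1^t)$, and $(k,\gamma)'$ is a hook.

All of these shapes have polynomial size, so Theorem~\ref{thm:quoted}(a) applies.
\end{proof}

\section{The Filled Level Construction}\label{sec:levels}

We now find smaller branching problems inside exterior powers of a cubic functor. Fix $\nu\vdash3$ and integers $m\geq1$ and $M\geq4$. Let
\[
V=V_{-M}\oplus V_{-M+1}\oplus\dots\oplus V_M,\qquad\dim V_w=m.
\]
Choose bases of the blocks and concatenate them in this order. Give the basis vectors of $V_w$ the \defn{level} $w$, and extend levels additively to tensors.

Split $U=\Sch_\nu(V)$ as $U_-\oplus U_0\oplus U_+$ according to the sign of the level, and put $s=\dim U_-$. Each summand is stable under $G=\prod_wGL(V_w)$. The line $\Ext^sU_-$ therefore carries a character $\prod_w(\det V_w)^{d_w}$ with $d_w\geq0$. Listing the semistandard tableaux of shape $\nu$ computes $s$ and the $d_w$ in time polynomial in $m$ and $M$.

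\begin{lemma}\label{lem:gaps}
For $-M\leq w<M$, we have $d_w-d_{w+1}\geq M/2-2$.
\end{lemma}

\begin{proof}
Consider the copy of $\mathfrak{sl}_2$ acting on the last basis vector of $V_w$ and the first basis vector of $V_{w+1}$. The trace of its standard Cartan element on $U_-$ is $d_w-d_{w+1}$.

Decompose $U$ by weight in the other coordinates, and then into irreducible $\mathfrak{sl}_2$-modules. In each of these modules, the level increases by one at each step down from the highest weight. Thus $U_-$ is spanned by initial segments of these strings, and each segment contributes a nonnegative amount to the trace.

Suppose that $p<q$ lie in $[-M,M]\smallsetminus\{w,w+1\}$ and satisfy $p+q+w=-1$. Choose one basis vector in each of $V_p$ and $V_q$. The part of $U$ of degree one in each of these two vectors, and of total degree one in the two vectors moved by $\mathfrak{sl}_2$, is a sum of $\dim S^\nu\geq1$ strings of length two. Each has levels $-1$ and $0$, so each contributes $1$ to the trace.

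Since $|w+1|\leq M$, at least $M/2$ pairs $p<q$ in $[-M,M]$ have sum $-w-1$. At most two of these pairs meet $\{w,w+1\}$.
\end{proof}

\begin{lemma}\label{lem:levels}
For $-M\leq w\leq M$, let $\theta^w$ be a partition with at most $m$ parts, each at most $M/2-2$. Suppose that
\[
\sum_w|\theta^w|=3N\qquad\text{and}\qquad\sum_ww\,|\theta^w|=0.
\]
Let $\lambda$ be the concatenation of the sequences $(d_w+\theta^w_1,\dots,d_w+\theta^w_m)$ in order of increasing $w$. Then $\lambda$ is a partition, and $a(\lambda,(1^{s+N}),\nu)$ is the multiplicity of $\bigotimes_w\Sch_{\theta^w}(V_w)$ in the $G$-module $\Ext^NU_0$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gaps} shows that $\lambda$ is a partition. The smallest level in $\Ext U$ is that of $\Ext^sU_-$, and it is attained exactly on $\Ext^sU_-\otimes\Ext U_0$. Because $\sum_ww|\theta^w|=0$, vectors of weight $\lambda$ have this smallest level.

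A raising operator of $GL(V)$ joining two different blocks strictly decreases the level, so it kills every such vector. Hence a vector of weight $\lambda$ in $\Ext^{s+N}U$ is a highest weight vector for $GL(V)$ if and only if it is one for $G$. Removing the factor $\Ext^sU_-$ subtracts $d_w$ from each coordinate in block $w$, which proves the claim.
\end{proof}

In applying the lemma, we may ignore every part of $U_0$ that involves a block with $\theta^w=\emptyset$.

\subsection{Hard Plethysms of Inner Degree Three}

\begin{prop}\label{prop:kronpleth}
From $\alpha,\beta,\gamma\vdash N$ one can construct in polynomial time a partition $\lambda$ and an integer $q$ with $a(\lambda,(1^q),(3))=g(\alpha,\beta,\gamma)$.
\end{prop}

\begin{proof}
We may assume that $N\geq1$. Apply Lemma~\ref{lem:levels} with $\nu=(3)$, $m=N$, and $M=2N+4$. Take $\theta^{-4}=\alpha$, $\theta^1=\beta$, $\theta^3=\gamma'$, and all other $\theta^w$ empty. The only multiset of three elements of $\{-4,1,3\}$ with sum zero uses each element once. The relevant part of $\Ext^NU_0$ is therefore
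\[
\Ext^N(V_{-4}\otimes V_1\otimes V_3)=\bigoplus_{\tau\vdash N}\Sch_\tau(V_{-4}\otimes V_1)\otimes\Sch_{\tau'}(V_3).
\]
By \eqref{eq:coprod}, the multiplicity is $g(\alpha,\beta,\gamma)$.
\end{proof}

For $\nu=(2,1)$, each triple product of distinct blocks occurs twice in $U$, so this argument does not apply. The following reductions work for all three shapes.

\begin{prop}\label{prop:threehard}
Fix $\nu\vdash3$. Computing $a(\lambda,(1^q),\nu)$ is $\SP$-hard, and deciding its positivity is $\NP$-hard.
\end{prop}

\begin{proof}
Take $m=1$, so that $G$ is a torus and each $\theta^w$ is an integer. The multiplicity in Lemma~\ref{lem:levels} then counts the $N$-element subsets of a weight basis of $U_0$ whose total weight is $\theta$. Three distinct levels with sum zero account for $f=\dim S^\nu$ basis vectors.

Let $\Gamma$ be a bipartite graph with $N$ edges, with both vertex classes labeled $1,\dots,p$, and with no isolated vertices. Put $K=7p^2$ and $M=8K$. For left vertices $i$, right vertices $j$, and edges $ij$, define the levels
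\begin{gather*}
A_i=K+i,\qquad A'_i=2K+i,\qquad B_j=6K+pj,\qquad B'_j=5K+pj,\\
C_{ij}=-7K-i-pj.
\end{gather*}
These levels are distinct. Each differs from its displayed multiple of $K$ by less than $K/3$. In a triple with sum zero, the coefficients of $K$ must therefore be $\{1,6,-7\}$ or $\{2,5,-7\}$. Since $i+pj$ determines $i$ and $j$, the only such triples are
\[
\{A_i,B_j,C_{ij}\}\qquad\text{and}\qquad\{A'_i,B'_j,C_{ij}\}.
\]

Let $\theta$ be $1$ at every $A_i$, $B_j$, and $C_{ij}$. Let it be $\deg(i)-1$ at $A'_i$, $\deg(j)-1$ at $B'_j$, and zero elsewhere. Its entries are at most $M/2-2$ and sum to $3N$. Moreover,
\[
\sum_ww\,\theta^w=\sum_{ij}(A'_i+B'_j+C_{ij})+\sum_i(A_i-A'_i)+\sum_j(B_j-B'_j)=0.
\]
A subset of weight $\theta$ uses exactly one of the two triples for each edge. The remaining conditions say that the edges using the first triple form a perfect matching. The multiplicity is thus $f^N$ times the number of perfect matchings of $\Gamma$, and Theorem~\ref{thm:quoted}(b) gives $\SP$-hardness.

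Now take an instance of Theorem~\ref{thm:quoted}(d). Let $\theta$ be $1$ at the level $3z-T$ for each given integer $z$, and zero elsewhere. Choose $M=\max(6,3NT)$. The hypotheses of Lemma~\ref{lem:levels} hold, and the multiplicity is $f^N$ times the number of valid splittings. This gives $\NP$-hardness.
\end{proof}

\subsection{Hard Restriction Coefficients}

Filling all degrees up to two in a polynomial ring turns these plethysm coefficients into restriction coefficients.

\begin{prop}\label{prop:plethres}
Let $\lambda\vdash3q$ have at most $k$ parts. Put
\[
n=\binom{k+2}2+q,\qquad\hat\lambda=\lambda+((k+2)^k),\qquad\kappa=\hat\lambda+(1^n).
\]
Then for every $n'\geq n$,
\[
a(\lambda,(1^q),(3))=b(\hat\lambda,(1^n))=b(\kappa,(n')).
\]
\end{prop}

\begin{proof}
By \eqref{eq:res}, the number $b(\hat\lambda,(1^n))$ is the multiplicity of $\Sch_{\hat\lambda}(\C^k)$ in $\Ext^n(\Sym\C^k)$. There are $\binom{k+2}2$ monomials of degree at most two in $k$ variables, and their wedge product has character $\det^{k+2}$. Any $n$ distinct monomials therefore have total degree at least
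\begin{equation}\label{eq:mindeg}
k(k+2)+3q=|\hat\lambda|.
\end{equation}
Equality holds exactly when they consist of all these monomials and $q$ cubic ones. The part of $\Ext^n(\Sym\C^k)$ of degree $|\hat\lambda|$ is thus $\det^{k+2}\otimes\Ext^q(\Sym^3\C^k)$. This proves the first equality.

Since $\ell(\hat\lambda)\leq n$, we have $\Sch_\kappa(\C^n)=\det\otimes\,\Sch_{\hat\lambda}(\C^n)$. The determinant restricts to the sign character, so the second equality holds for $n'=n$.

For larger $n'$, use $h_{n'}[H]=\sum_{j\leq n'}h_j[H-1]$. It suffices to show that $s_\kappa$ does not occur in $h_j[H-1]$ when $j>n$. Write $e_i^\perp$ for the adjoint of multiplication by $e_i$, so that $f[Z-y]=\sum_i(-y)^i(e_i^\perp f)[Z]$. Since $H[Z-y]-1=(H[Z]-1)-yH[Z]$, we get
\[
e_n^\perp\big(h_j[H-1]\big)=e_n[H]\,h_{j-n}[H-1].
\]
Now $s_\kappa$ occurs in $e_ns_{\hat\lambda}$, and $h_j[H-1]$ is Schur positive. Hence
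\[
0\leq\ip{s_\kappa,h_j[H-1]}\leq\ip{s_{\hat\lambda},\,e_n[H]\,h_{j-n}[H-1]}.
\]
The right side may be computed in $k$ variables. There every term of $e_n[H]$ has degree at least $|\hat\lambda|$ by \eqref{eq:mindeg}, and every term of $h_{j-n}[H-1]$ has positive degree. The right side is therefore zero.
\end{proof}

\section{Proofs of the Dichotomies}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:kron}]
The coefficient $g$ is symmetric in its three arguments. If one class is thin, apply Proposition~\ref{prop:thin}(a). If two classes are proper, apply Lemma~\ref{lem:classes}(a) and Proposition~\ref{prop:durfee}(b).

Otherwise two of the classes contain every partition, and the third is not thin. Lemma~\ref{lem:classes}(c) and Proposition~\ref{prop:kronhard} then give $\SP$-hardness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
If $\LL$ is proper, apply Lemma~\ref{lem:classes}(a) and Proposition~\ref{prop:durfee}(c). If $\MM$ is finite, then $b(\lambda,\mu)=0$ unless $\ell(\lambda)$ is at most the largest size in $\MM$. This bounds $d(\lambda)$, so the same proposition applies.

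Otherwise $\LL$ contains every partition. By Lemma~\ref{lem:classes}(b), the class $\MM$ contains every $(n)$ or every $(1^n)$. In either case, Propositions~\ref{prop:kronpleth} and~\ref{prop:plethres} realize any Kronecker coefficient on $\LL\times\MM$. For one-row shapes we may choose $n'=2|\kappa|$. The hardness statements follow from Theorem~\ref{thm:kron} and Theorem~\ref{thm:quoted}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pleth}]
Case (i) is Proposition~\ref{prop:durfee}(a). In case (ii), we have $|\mu|\leq1$ or $|\nu|\leq1$, so $s_\mu[s_\nu]$ is one of $0$, $1$, $s_\mu$, and $s_\nu$. Case (iv) follows from this observation and Proposition~\ref{prop:thin}(b).

In case (iii), there are constants $m$ and $d$ with $|\mu|\leq m$ and $d(\nu)\leq d$. The shape $\nu$ can be built by adding $d$ horizontal strips and then $d$ vertical strips, some possibly empty. So $s_\nu$ occurs in a product of $2d$ complete or elementary symmetric functions. Every constituent of $s_\mu[s_\nu]$ occurs in $s_\nu^{|\mu|}$, and hence in a product of $2md$ such functions. A horizontal or vertical strip contains at most one box of the main diagonal. Thus $a(\lambda,\mu,\nu)=0$ unless $d(\lambda)\leq2md$, and Proposition~\ref{prop:durfee}(a) applies.

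Suppose now that none of (i)--(iv) holds. Then $\LL$ contains every partition, $\MM$ contains both $(2)$ and $(1,1)$, and $\NN$ contains a partition of $2$. There are three cases.
\begin{enumerate}
\item $\MM$ is finite. Since (iii) fails, $\NN$ contains every partition. Equation \eqref{eq:ptwo} then computes any Littlewood--Richardson coefficient with two queries, and Theorem~\ref{thm:quoted}(a) applies.
\item $\MM$ is infinite and $\NN$ contains a partition of $3$. By Lemma~\ref{lem:classes}(b) and closure under conjugation, $\MM$ contains every $(1^q)$. Proposition~\ref{prop:threehard} applies.
\item $\MM$ is infinite and $\NN$ contains no partition of $3$. Since (iv) fails, $\MM$ is not thin. By Lemma~\ref{lem:classes}(c) and closure under conjugation, it contains all hooks or all two-column shapes. Proposition~\ref{prop:twohard} applies.\qedhere
\end{enumerate}
\end{proof}

\begin{rema}
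Suppose in Theorem~\ref{thm:pleth} that $\NN$ is proper and contains a partition of $3$. The class of one-row shapes is an example. Then only the second hard case can occur, so deciding positivity is also either polynomial-time or $\NP$-hard, along the same dividing line. We have not classified positivity in the other cases of Theorems~\ref{thm:kron} and~\ref{thm:pleth}. We also do not know whether the conjugation hypothesis in Theorem~\ref{thm:pleth} can be removed.
\end{rema}

\end{document}
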